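# Well-posedness of the periodic fifth-order KdV equation by Leibniz's rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Kwak's theorem that the fifth-order KdV equation is well-posed in $H^s(\mathbb T)$ for every real $s\ge2$. The proof uses integration by parts, Sobolev embedding and dyadic summation. It needs neither dispersive estimates nor complete integrability. It gives global existence, unconditional uniqueness and continuity of the flow on all of $H^s$, and it shows that the solution lies in Kwak's short-time space $F^s(T)$.

## 1. Introduction

We consider real-valued solutions on $\mathbb T=\mathbb R/2\pi\mathbb Z$ of

$$u_t=\partial^5u-Q(u)+10(u^3)',\qquad Q(u)=10uu'''+20u'u'', \tag{1}$$

where $\partial$ and primes denote $x$-derivatives. Equivalently,

$$u_t=\partial^5u+G(u)',\qquad G(u)=-10uu''-5(u')^2+10u^3. \tag{2}$$

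For each integer $k\ge2$, the map $G:H^k\to H^{k-2}$ is Lipschitz on bounded sets. A *solution* is a function $u\in C_tH^2$ that satisfies (2) in the sense of distributions. Every solution belongs to $C^1_tH^{-3}$ and has constant mean.

**Theorem.** *Let $s\ge2$ be real.*

*(a) For every $\phi\in H^s(\mathbb T)$ there is a solution $u\in C(\mathbb R;H^s)$ with $u(0)=\phi$. For every $T>0$, it is the only solution in $C([-T,T];H^2)$ with this initial value.*

*(b) For every $T>0$, the map $\phi\mapsto u$ is continuous from $H^s$ to $C([-T,T];H^s)$.*

*(c) For $0<T\le1$, the solution belongs to the space $F^s(T)$ of [13], whose definition is recalled in Section 5.*

This contains Kwak's main theorem [13, Theorem 1.1]. That theorem asserts existence and uniqueness in $C([-T,T];H^s)\cap F^s(T)$ for some $T=T(\|\phi\|_{H^s})$, and continuity of the flow on the level sets of $\int\phi$ and $\int\phi^2$.

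### Previous results

Three methods are known to reach the energy space $H^2(\mathbb T)$.

* **Short-time Fourier restriction spaces.** Kwak's proof [13] combines bilinear and trilinear space-time estimates with frequency-localized modified energies. It follows work on the line by Guo–Kwak–Kwon [7] and Kenig–Pilod [11].

* **Complete integrability.** Bättig–Kappeler–Mityagin [3] treated integers $s\ge1$. Kappeler–Molnar [9] proved global well-posedness in the sharp range $s\ge0$, with solutions defined as limits of smooth ones. These proofs rest on global Birkhoff coordinates and an analysis of the frequencies. On the line, Killip–Vişan [12] reached $L^2$ by commuting flows, and Bringmann–Killip–Vişan [5] reached $H^{-1}$.

* **Normal form reductions.** Kato–Tsugawa [10] proved unconditional local well-posedness for $s\ge1$, with arbitrary coefficients in the nonlinearity. They use three successive reductions and several cancellations among resonant terms. By combining normal forms with Fourier restriction spaces, McConnell [15] obtained local well-posedness for $s>35/64$, and Shin [16] for $s>1/2$.

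The classical energy method with correction terms has required more regularity. Kwon [14] obtained $s>5/2$ on the line, with the help of dispersive estimates. Tsugawa [17] treated large $s$ on the torus.

### What is new

The contribution is the proof; the range of $s$ is not new. We show that the classical energy method alone reaches $s=2$. The reason is that the quadratic nonlinearity consists exactly of the cross terms in Leibniz's rule:

$$\partial^5(p^2)-2p\,\partial^5p=Q(p'). \tag{3}$$

We use this structure three times.

1. For the difference $w=u-v$ of two solutions, adding $\int(u+v)(\partial^{-1}w)^2$ to $\int w^2$ cancels *all* cubic terms in the time derivative. What remains is controlled by the $H^2$ norms of $u$ and $v$. This gives unconditional uniqueness with no frequency decomposition (Section 2).

2. One cubic correction does the same for $\int(\partial^ku)^2$. The remainder is bounded by counting derivatives (Section 3).

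3. After subtracting $(\partial^{-1}u)^2$ from $u$, membership in $F^s(T)$ can be read off from the equation (Section 5).

Every multilinear estimate below is made at a fixed time. There is no splitting into resonant and nonresonant interactions, no iterated normal form, no spectral theory and no reduction to small data. We do not quote any well-posedness theorem, even for smooth data.

The general techniques are known. Cubic energy corrections for this equation, including corrections for differences, go back to Kwon [14]. The multiplier form of the correction in Lemma 3 follows Colliander–Keel–Staffilani–Takaoka–Tao [6]. The term $(\partial^{-1}u)^2$ is the familiar first normal form correction for KdV; see Babin–Ilyin–Titi [2]. Section 4 is the Bona–Smith argument [4], organized with Tao's frequency envelopes as in [1, 8].

### Notation

We write $\int f=\bar f=\frac1{2\pi}\int_0^{2\pi}f\,dx$ and $\hat f(n)=\int fe^{-inx}$. The $L^2$ norm is $\|f\|$, and $\langle n\rangle=(1+n^2)^{1/2}$. Integrals denote duality pairings when one factor is a distribution. The mean-zero primitive of $f-\bar f$ is $\partial^{-1}f$. By density, (3) holds in $H^{-2}$ for every $p\in H^3$.

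## 2. The difference of two solutions

**Proposition 1.** *Let $u,v$ be solutions on $[-T,T]$ with the same mean and with $H^2$ norms at most $R$. Then*

$$\|u(t)-v(t)\|\le Ce^{C|t|}\|u(0)-v(0)\|,\qquad C=C(R).$$

*In particular, a solution is determined by its initial value.*

*Proof.* Constants in this proof depend only on $R$. Put

$$w=u-v,\qquad z=\partial^{-1}w,\qquad a=u+v,\qquad h=a+\sup_{t,x}|a|.$$

Then $z'=w$ and $0\le h\lesssim1$, and $\|z\|_{L^\infty}+\|z\|_{H^1}\lesssim\|w\|$. Hence

$$E=\int w^2+\int hz^2$$

is comparable to $\|w\|^2$. By Gronwall's inequality, it suffices to prove $|dE/dt|\lesssim\|w\|^2$.

Let $g=G(u)+G(v)$ and $r=G(u)-G(v)$. Both lie in $C_tL^2$, and

$$w_t=\partial^5w+r',\qquad z_t=\partial^5z+r-\bar r,\qquad h_t=\partial^5h+g'.$$

With $b=10(u^2+uv+v^2)$, we have

$$r=-5(aw')'+\rho,\qquad \rho=(b-5a'')w.$$

Since $Q(w)=10(ww')''-10w'w''$,

$$\begin{aligned}
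\frac d{dt}\int w^2=-2\int w'r
&=-10\int aw'w''+10\int a''ww'+\int b'w^2\\
&=\int aQ(w)+\int b'w^2.
\end{aligned}\tag{4}$$

By (3),

$$\begin{aligned}
\frac d{dt}\int hz^2
&=\int(\partial^5h+g')z^2+2\int hz\,(\partial^5z+r-\bar r)\\
&=-\int hQ(w)-2\int gzw+2\int hz\,(r-\bar r).
\end{aligned}\tag{5}$$

Both differentiations are valid at this regularity. For (4), integrate the equation for $|\hat w(n)|^2$ in time and sum over $n$, using $w',r\in C_tL^2$. For (5), the product rule applies because $h_t\in C_tH^{-3}$ is paired with $z^2\in C_tH^3$, and $z_t\in C_tH^{-2}$ is paired with $hz\in C_tH^2$.

Now $h-a$ is constant and $Q(w)$ has mean zero. So the terms containing $Q(w)$ cancel when we add (4) and (5). This leaves

$$\frac{dE}{dt}=\int b'w^2-2\int gzw+2\int hz\,(\rho-\bar\rho)-10\int hz\,(aw')'.$$

The first three terms are $O(\|w\|^2)$, because

$$\|b'\|_{L^\infty}+\|g\|\lesssim1,\qquad \|z\|_{L^\infty}+\|\rho\|_{L^1}\lesssim\|w\|.$$

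The last term equals

$$10\int(a'z+hw)\,aw'=-10\int(aa'z)'\,w-5\int(ah)'\,w^2.$$

This is also $O(\|w\|^2)$, since $H^1$ is an algebra and $\|(ah)'\|_{L^\infty}\lesssim1$. ∎

## 3. Smooth solutions

A *form of type $(d,\ell)$* is a real linear combination of integrals

$$\int\partial^{j_1}u\cdots\partial^{j_d}u,\qquad j_1+\dots+j_d=\ell.$$

We write $I_{d,\ell}$ for any such form.

**Lemma 2.** *Let $d\ge3$, $k\ge1$ and $\ell\le2k+1$. For smooth $u$,*

$$|I_{d,\ell}(u)|\lesssim\|u\|_{H^2}^{d-2}\|u\|_{H^k}^2.$$

*Proof.* Write

$$I_{d,\ell}(u)=\sum_{n_1+\dots+n_d=0}M(n)\,\hat u(n_1)\cdots\hat u(n_d),$$

where $M$ is a symmetric homogeneous polynomial of degree $\ell$. By symmetry, it suffices to sum absolute values over $|n_1|\ge\dots\ge|n_d|$. In this region $|n_1|\lesssim|n_2|$ and $|n_1+n_2|\lesssim|n_3|$. We claim that

$$|M(n)|\lesssim\langle n_1\rangle^k\langle n_2\rangle^k\langle n_3\rangle.$$

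This is clear if $\ell\le2k$. If $\ell=2k+1$, then $M$ is odd and symmetric, so it vanishes at $(n_1,-n_1,0,\dots,0)$. That point is within $O(|n_3|)$ of $n$, and the claim follows from the mean value theorem.

For fixed $n_3,\dots,n_d$, apply Cauchy–Schwarz to the sum over $n_1$. Then sum over $n_3,\dots,n_d$, using $\sum_n\langle n\rangle|\hat u(n)|\lesssim\|u\|_{H^2}$. ∎

**Lemma 3.** *For every integer $k\ge2$ there is a form $B_k$ of type $(3,2k-2)$ whose derivative in the direction $\partial^5u$ is*

$$dB_k(u)[\partial^5u]=2\int\partial^ku\;\partial^kQ(u).$$

*Proof.* On the plane $n_1+n_2+n_3=0$, the polynomial $S_k=n_1^{2k+1}+n_2^{2k+1}+n_3^{2k+1}$ vanishes whenever some $n_j$ does. Hence, on this plane,

$$S_k=n_1n_2n_3M_k$$

for a real homogeneous polynomial $M_k$ of degree $2k-2$. In particular $M_2=5(n_1^2+n_1n_2+n_2^2)$. Thus $Q(u)=(10uu''+5(u')^2)'$ has symbol $in_3M_2$, where $n_1,n_2$ are the input frequencies. This is (3) in Fourier variables.

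Write $\Lambda(M)=\sum_{n_1+n_2+n_3=0}M\,\hat u(n_1)\hat u(n_2)\hat u(n_3)$, and set $B_k=\frac23\Lambda(M_k)$. Symmetrizing, and using $S_kM_2=S_2M_k$, we get

$$2\int\partial^ku\;\partial^kQ(u)=2i\Lambda(n_3^{2k+1}M_2)=\tfrac{2i}3\Lambda(S_kM_2)=\tfrac{2i}3\Lambda(S_2M_k).$$

The last expression is $dB_k(u)[\partial^5u]$. ∎

**Proposition 4.** *Let $\phi$ be smooth with $\|\phi\|_{H^2}\le A$, and let $T>0$. There is a smooth solution on $[-T,T]$ with $u(0)=\phi$ such that, for every integer $k\ge2$,*

$$\sup_{|t|\le T}\|u(t)\|_{H^k}\le C(k,A,T)\,\|\phi\|_{H^k}. \tag{6}$$

*Proof.* By the symmetry $u(t,x)\mapsto u(-t,-x)$, it suffices to consider $t\ge0$. We will use the elementary inequality

$$\|f\|_{H^{j-1}}^2\le\delta\|\partial^jf\|^2+C_{j,\delta}\|f\|^2\qquad(\delta>0). \tag{7}$$

*Step 1: regularization.* For $0<\varepsilon\le1$, consider

$$u_t=\partial^5u+G(u)'+\varepsilon\partial^6u,\qquad u(0)=\phi. \tag{8}$$

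The operator $e^{t(\partial^5+\varepsilon\partial^6)}$ maps $H^\sigma$ to $H^{\sigma+j}$ with norm $O(1+(\varepsilon t)^{-j/6})$. With $j=3$, Duhamel's formula and the contraction principle solve (8) in $C_tH^2$, and the solution continues as long as its $H^2$ norm stays bounded. With $j=4$, the same formula shows that $u\in C_tH^k$ implies $u\in C_tH^{k+1}$. So $u$ is smooth.

*Step 2: the $H^2$ bound.* Since $u'G(u)=(\frac52u^4-5u(u')^2)'$, the norm $\|u(t)\|$ is nonincreasing. The Hamiltonian

$$\mathcal H(f)=\int\tfrac12(f'')^2+5f(f')^2+\tfrac52f^4$$

has gradient $\partial^4f+G(f)$. Its cubic term satisfies

$$\Big|\int f(f')^2\Big|=\tfrac12\Big|\int f^2f''\Big|\lesssim\|f\|\,\|f\|_{H^1}\|f''\|\le\|f\|^{3/2}\|f\|_{H^2}^{3/2}.$$

We can therefore choose $R=R(A)>A$ so that the conditions $\|f\|\le A$ and $\mathcal H(f)\le\mathcal H(\phi)+1$ imply $\|f\|_{H^2}<R$.

As long as $\|u\|_{H^2}\le R$, Lemma 2 with $k=4$ and (7) give

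$$\frac d{dt}\mathcal H(u)=\varepsilon\int(\partial^4u+G(u))\,\partial^6u=\varepsilon\big(-\|\partial^5u\|^2+I_{3,8}+I_{4,6}\big)\le C_R\,\varepsilon.$$

Take $\varepsilon$ so small that $C_R\varepsilon T\le1$. Then $\|u\|_{H^2}$ cannot reach $R$ by time $T$. So $u$ exists on $[0,T]$ and satisfies $\|u\|_{H^2}<R$ there.

*Step 3: the $H^k$ bound.* Lemma 2 gives $|B_k(u)|\lesssim R\|u\|_{H^{k-1}}^2$. By (7), for a large constant $K=K(k,R)$, the energy

$$E_k=\|\partial^ku\|^2+B_k(u)+K\|u\|^2$$

is comparable to $\|u\|_{H^k}^2$, with constants depending on $k$ and $R$.

Differentiate $E_k$ along (8). By Lemma 3, the two cubic terms without a factor $\varepsilon$ cancel. Counting factors and derivatives in the other terms gives

$$\frac{dE_k}{dt}\le-2\varepsilon\|\partial^{k+3}u\|^2+\varepsilon I_{3,2k+4}+I_{4,2k+1}+I_{5,2k-1}.$$

By Lemma 2, the last two forms are $O(\|u\|_{H^k}^2)$. By Lemma 2 and (7),

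$$|I_{3,2k+4}|\le C\|u\|_{H^{k+2}}^2\le\|\partial^{k+3}u\|^2+C'\|u\|^2.$$

Hence $dE_k/dt\le C(k,R)E_k$. This proves the bound (6) on $[0,T]$ for (8), uniformly in small $\varepsilon$.

*Step 4: the limit.* By Step 3 and (8), the regularized solutions are bounded in $C^1([0,T];H^k)$ for every $k$. By Rellich's theorem and Arzelà–Ascoli, they converge in every $C([0,T];H^k)$ along a sequence $\varepsilon\to0$. The limit is a smooth solution of (2) and obeys the same bounds. ∎

## 4. Rough data: proof of (a) and (b)

Fix an even smooth function $\eta:\mathbb R\to[0,1]$ that is supported in $[-2,2]$ and equals $1$ on $[-1,1]$. Put $\chi_0=\eta$, and $\chi_j(\xi)=\eta(2^{-j}\xi)-\eta(2^{1-j}\xi)$ for $j\ge1$. Let $P_j$ be the Fourier multiplier with symbol $\chi_j$, and let $P_{\le j}=\sum_{0\le i\le j}P_i$.

Fix $T>0$ and write $\|f\|_*=\sup_{|t|\le T}\|f(t)\|$. Let $\mathcal E^\sigma$ be the Banach space (of Chemin–Lerner type) of those $f\in C([-T,T];H^\sigma)$ for which

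$$\|f\|_{\mathcal E^\sigma}^2=\sum_{j\ge0}2^{2j\sigma}\|P_jf\|_*^2<\infty.$$

This norm controls $\sup_{|t|\le T}\|f(t)\|_{H^\sigma}$.

**Existence.** Let $\phi\in H^s$ with $\|\phi\|_{H^2}\le A$. Constants below depend only on $s$, $A$ and $T$. Define

$$\beta_j=\sum_{0\le i\le j}2^{i-j}\,2^{is}\|P_i\phi\|.$$

By Young's inequality, $\phi\mapsto(\beta_j)$ is a Lipschitz map from $H^s$ to $\ell^2$.

For $j\ge0$, let $u_j$ be the smooth solution with initial value $P_{\le j}\phi$. These initial values have the same mean and have $H^2$ norm at most $A$. Put $u_{-1}=0$ and $v_j=u_j-u_{j-1}$, and fix an integer $k\ge s+1$. Propositions 1 and 4 give

$$\|v_j\|_*\lesssim\|P_j\phi\|\le2^{-js}\beta_j,$$

$$\sup_{|t|\le T}\|v_j(t)\|_{H^k}\lesssim\sum_{i\le j}2^{ik}\|P_i\phi\|\le2^{j(k-s)}\beta_j.$$

(For $j=0$, both bounds follow from (6).) Use the first bound when $l\le j$ and the second when $l>j$. This gives

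$$2^{ls}\|P_lv_j\|_*\lesssim2^{-|l-j|}\beta_j.$$

By Young's inequality, $u_J=\sum_{j=0}^Jv_j$ is a Cauchy sequence in $\mathcal E^s$. Its limit $u\in\mathcal E^s$ satisfies

$$\|u-u_J\|_{\mathcal E^s}^2\lesssim\sum_{j>J}\beta_j^2. \tag{9}$$

Since $u_J\to u$ in $C([-T,T];H^2)$, the limit is a solution with $u(0)=\phi$. It is unique by Proposition 1. As $T$ was arbitrary, (a) follows.

**Continuity.** Let $\phi^\nu\to\phi$ in $H^s$, and define $u^\nu$, $u_J^\nu$ and $\beta^\nu$ accordingly. Then $\beta^\nu\to\beta$ in $\ell^2$. By (9), $u^\nu_J\to u^\nu$ in $C([-T,T];H^s)$ as $J\to\infty$, uniformly in $\nu$.

It therefore suffices to show that $u_J^\nu\to u_J$ in $C([-T,T];H^s)$ for each fixed $J$. By (6) and (2), the sequence $(u^\nu_J)_\nu$ is bounded in $C^1([-T,T];H^k)$, so it is precompact in $C([-T,T];H^s)$. Every limit point is a solution with initial value $P_{\le J}\phi$, and so equals $u_J$ by Proposition 1. This proves (b). The means of the $\phi^\nu$ need not agree. ∎

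## 5. The space $F^s(T)$: proof of (c)

We first recall the definition from [13]. Let $m=\bar\phi$ and $c=30\|\phi\|^2$, and set

$$\mu(n)=n^5+10mn^3+cn.$$

In [13] the coefficient $10m$, which absorbs the term $10mu'''$, is written $10\hat u_0(0)$ with factors of $2\pi$ suppressed. The value of $c$ plays no role below.

For a function $f$ on $\mathbb R\times\mathbb T$ with space-time Fourier transform $\tilde f$, put

$$\|f\|_X=\sum_{l\ge0}2^{l/2}\big\|\chi_l(\tau-\mu(n))\tilde f(\tau,n)\big\|_{L^2_\tau\ell^2_n},\qquad
\|f\|_{F_j}=\sup_{t_0\in\mathbb R}\big\|\eta(2^{2j}(t-t_0))f\big\|_X.$$

For $0<T\le1$, the $F_j(T)$ norm of a function on $[-T,T]\times\mathbb T$ is the infimum of the $F_j$ norms of its extensions in $L^2(\mathbb R\times\mathbb T)$. The extensions must have spatial frequencies in $2^{j-1}\le|n|\le2^{j+1}$, or in $|n|\le2$ if $j=0$. Finally,

$$\|f\|_{F^s(T)}^2=\sum_{j\ge0}2^{2js}\|P_jf\|_{F_j(T)}^2.$$

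In this section, $\|\cdot\|_*$ and $\mathcal E^\sigma$ refer to the time interval $[-2,2]$. Let

$$L=\partial_t-\partial^5+10m\partial^3-c\partial,$$

which has symbol $i(\tau-\mu(n))$.

**Lemma 5.** *Let $\theta\in\{0,1\}$ and $0<T\le1$. If $f\in\mathcal E^{s+\theta}$ and $Lf\in\mathcal E^{s-2-\theta}$, then $f\in F^s(T)$.*

*Proof.* For $\lambda\ge1$, split the sum defining $X$ into $2^l\le\lambda$ and $2^l>\lambda$. Plancherel's theorem gives

$$\|g\|_X\lesssim\lambda^{1/2}\|g\|_{L^2_{t,x}}+\lambda^{-1/2}\|Lg\|_{L^2_{t,x}}.$$

Let $N=2^j$, use the extension $\eta(t)P_jf$, and take $g=\eta(N^2(t-t_0))\eta(t)P_jf$. The time cutoff is supported in an interval of length $4N^{-2}$, and its derivative is $O(N^2)$. Hence

$$\|g\|_{L^2_{t,x}}\lesssim N^{-1}\|P_jf\|_*,\qquad
\|Lg\|_{L^2_{t,x}}\lesssim N\|P_jf\|_*+N^{-1}\|P_jLf\|_*.$$

The choice $\lambda=N^{2+2\theta}$ yields

$$\|P_jf\|_{F_j(T)}\lesssim N^\theta\|P_jf\|_*+N^{-2-\theta}\|P_jLf\|_*.$$

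Multiply by $N^s$ and take the $\ell^2$ norm in $j$. ∎

**Lemma 6.** *For $\sigma\ge1$, the space $\mathcal E^\sigma$ is an algebra.*

*Proof.* Let $f$ and $g$ have norm at most $1$. Since $\|P_jf\|_{L^\infty_{t,x}}\lesssim2^{j/2}\|P_jf\|_*$, the functions $P_{\le j}f$ are uniformly bounded, and so are the $P_{\le j}g$. Write

$$fg=\sum_{j\ge0}\big(P_jf\,P_{\le j}g+P_{\le j-1}f\,P_jg\big).$$

The $j$th term has frequencies $|n|\le2^{j+2}$. Therefore

$$2^{l\sigma}\|P_l(fg)\|_*\lesssim\sum_{j\ge l-3}2^{(l-j)\sigma}\,2^{j\sigma}\big(\|P_jf\|_*+\|P_jg\|_*\big),$$

and Young's inequality completes the proof. ∎

*Proof of (c).* By Section 4, $u\in\mathcal E^s$. Put $p=\partial^{-1}u\in\mathcal E^{s+1}$ and $G=G(u)$. Then $p^2\in\mathcal E^{s+1}$ by Lemma 6, and

$$p'=u-m,\qquad p_t=\partial^5p+G-\bar G.$$

Since $Q(p')=Q(u)-10mu'''$, equations (1) and (3) give

$$\begin{aligned}
Lu&=-Q(p')+(10u^3-cu)',\\
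L(p^2)&=-Q(p')+2p\,(G-\bar G)+(10m\partial^3-c\partial)(p^2).
\end{aligned}$$

By Lemma 6, every term on the right other than $Q(p')$ belongs to $\mathcal E^{s-2}$. Indeed, $\bar G$ is a continuous function of $t$ alone, and

$$pG=-10(puu')'+10p'uu'+5p(u')^2+10pu^3,$$

where each product lies in the algebra $\mathcal E^{s-1}$. Likewise, the formula $Q(f)=5(f^2)'''-5((f')^2)'$ shows that $Q(p')\in\mathcal E^{s-3}$. Consequently,

$$u-p^2\in\mathcal E^s,\qquad L(u-p^2)\in\mathcal E^{s-2},$$

$$p^2\in\mathcal E^{s+1},\qquad L(p^2)\in\mathcal E^{s-3}.$$

Apply Lemma 5 to $u-p^2$ with $\theta=0$ and to $p^2$ with $\theta=1$. Both functions lie in $F^s(T)$, and hence so does $u$. This completes the proof of the Theorem. ∎

**Remark.** The proof depends on the ratio $1:2$ of the two coefficients in $Q$, which is the condition that makes the equation Hamiltonian. It does not address the variants of (1) with other ratios, for which see [10, 13, 15, 16].
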